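\documentclass{amsart}

\usepackage{amssymb,mathrsfs}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}

\newcommand{\Inv}{\operatorname{Inv}}
\newcommand{\Sim}{\operatorname{Sim}}
\newcommand{\Lii}{\mathscr L_{\infty\infty}}
\newcommand{\Lm}{\mathscr L^-_{\infty\infty}}
\newcommand{\N}{\mathsf N}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\eps}{\varepsilon}

\title[Invariance and definability in all finite types]{Invariance and definability without equality, in all finite types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bonnay and Engstr\"om extended Krasner's correspondence between invariance and infinitary definability to logic without equality. They had to restrict quantifiers to definable arguments, and asked whether this restriction can be lifted. We lift it, and describe the closed sets on both sides of the resulting Galois connection. We then answer Feferman's question about homomorphism invariant operations for all finite relational types. Up to order three, and at every order on finite domains, the invariant operations are exactly those definable in the equality-free logic $\Lm$. On every infinite domain this fails at order four. Adding a single invariant operation of order four restores the correspondence at all orders.
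\end{abstract}

\maketitle

\section{Introduction}

A permutation may exchange two objects, but it never confuses them. This is why the languages that match invariance under permutations contain equality. A similarity, that is, a binary relation under which every object has an image and a preimage, may also merge and split objects. One therefore expects invariance under similarities to match definability without equality. We shall determine how far this expectation is correct.

With equality, the picture is classical. Krasner \cite{Kr} showed that permutation groups correspond to sets of possibly infinitary relations closed under definability in $\Lii$. McGee \cite{McG} showed that on each domain $\Lii$ defines exactly the operations that are logical by Tarski's criterion \cite{Ta}; see \cite{KV} for a refinement. Feferman \cite{Fe} proposed to replace permutations by homomorphisms, or equivalently by similarities. He characterized the operations generated by the monadic invariants, and asked for a logic capturing the homomorphism invariant propositional operations in general \cite[p.~47]{Fe}. The equality-free logic $\Lm$ was claimed to be the answer (see \cite{Bo,Fe10}), but the proof had a gap, as reported in \cite{BE}.

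The closest earlier result is the main theorem of Bonnay and Engstr\"om \cite[Theorem 11]{BE}. It gives a Krasner correspondence for relations and quantifiers without equality, provided that quantifiers are applied only to relations definable with parameters. The proviso is substantial. If the given operations are all quantifiers, for instance, the theorem sees only their values on empty and full relations. Bonnay and Engstr\"om leave open both whether the proviso can be dropped and whether the earlier claim is true. Related work on first-order structures includes the model theory of similarities in \cite{CDJ,BCN} and a Galois theory for positive equality-free logic on finite domains \cite{MM,CM}. Other notions of invariance under surjections are studied in \cite{Ca}; we use Feferman's throughout.

Section \ref{sec:prelim} sets up the framework. In Section \ref{sec:krasner} we prove the correspondence with no restriction on the arguments of quantifiers (Theorem \ref{thm:krasner}). Section \ref{sec:higher} contains our main result (Theorem \ref{thm:main}), which characterizes the invariant operations of every finite relational type, both on a fixed domain and across domains. Beyond order three $\Lm$ no longer suffices, but one additional operation, of order four, generates everything that is missing. We also show that the bounds on orders in these theorems are optimal. Section \ref{sec:final} returns to the logicality debate.

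\section{Similarities and languages without equality}\label{sec:prelim}

\subsection{Similarities in finite types}

We work in ZFC, and domains are nonempty. The \emph{types} are generated from the type $\iota$ of individuals by forming finite tuples $(\tau_1,\dots,\tau_n)$, $n\ge0$. Over a domain $A$, an object of type $\iota$ is an element of $A$, and an object of type $(\tau_1,\dots,\tau_n)$ is a set of $n$-tuples of objects of types $\tau_1,\dots,\tau_n$. The \emph{order} of $\iota$ is $0$. The order of $(\tau_1,\dots,\tau_n)$ is the least positive integer exceeding the orders of all the $\tau_i$.

Objects of positive order are \emph{operations}. Those of order one are \emph{relations}, and those of order two with no argument of type $\iota$ are \emph{quantifiers}. If $\bar x$ fills the argument places of $p$ that are not of type $\iota$, then $p[\bar x]$ denotes the relation left in the remaining places. Thus an operation of order two is a map from tuples of relations to relations.

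A \emph{similarity} from $A$ to $B$ is a relation $\pi\subseteq A\times B$ with domain $A$ and range $B$. We write $\pi\rho$ for the relational product (first $\pi$, then $\rho$), and $\Delta$ for equality on the domain at hand.

\begin{defin}
For individuals, $a\simeq_\pi b$ means $a\mathrel\pi b$. For operations of the same type, $p\simeq_\pi p'$ means that
\[
\bar x\in p\iff\bar y\in p'\qquad\text{whenever $\bar x\simeq_\pi\bar y$ entrywise.}
\]
If $A=B$, an object $x$ is \emph{$\pi$-invariant} when $x\simeq_\pi x$. A \emph{global operation} $O$ assigns to each domain $A$ an operation $O_A$ of a fixed type. It is \emph{invariant} if $O_A\simeq_\pi O_B$ for every similarity $\pi$ from any $A$ to any $B$.
\end{defin}

Separating the individual arguments from the others, we get
\begin{equation}\label{eq:sections}
p\simeq_\pi p'\quad\text{iff}\quad p[\bar x]\simeq_\pi p'[\bar y]\text{ whenever }\bar x\simeq_\pi\bar y .
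\end{equation}
The family $\simeq_\pi$ is a logical relation in the sense of Plotkin \cite{Pl}. The first part of the next lemma goes back to Friedman \cite{Fr}.

\begin{lemma}\label{lem:maps}
The following hold at every type.
\begin{enumerate}
\item If $h:A\to B$ is onto, then $\simeq_h$ is a partial function onto the objects over $B$. We write it $x\mapsto hx$, and an assertion about $hx$ includes that $hx$ is defined.
\item If $u:A\to C$ and $v:B\to C$ are onto and $\pi=\{(a,b)\mid ua=vb\}$, then $x\simeq_\pi y$ iff $ux=vy$.
\item If $f:C\to A$ and $g:C\to B$ are onto and $\pi=\{(fc,gc)\mid c\in C\}$, then $x\simeq_\pi y$ iff there is $z$ with $fz=x$ and $gz=y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each part is proved by induction on the type, and is trivial for $\iota$.

(1) Every tuple over $B$ has the form $h\bar x$, so $p\simeq_hp'$ determines $p'$ from $p$. Given $p'$, the operation $\{\bar x\mid h\bar x\in p'\}$ is mapped to it.

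(2) By induction, $p\simeq_\pi p'$ says that $\bar x\in p\iff\bar y\in p'$ whenever $u\bar x=v\bar y$. By (1), every tuple over $C$ has both a $u$-preimage and a $v$-preimage. So the condition holds iff there is a set $r$ of tuples over $C$ with $up=r=vp'$.

(3) Suppose $fr=p$ and $gr=p'$. If $\bar x\simeq_\pi\bar y$, take $\bar z$ with $f\bar z=\bar x$ and $g\bar z=\bar y$. Then $\bar x\in p$ iff $\bar z\in r$ iff $\bar y\in p'$. Conversely, suppose $p\simeq_\pi p'$, and let $r=\{\bar z\mid f\bar z\in p\}\cup\{\bar z\mid g\bar z\in p'\}$. When $f\bar z$ and $g\bar z$ are both defined they are related by $\simeq_\pi$, so the two conditions agree. Hence $fr=p$ and $gr=p'$.
\end{proof}

Every similarity has the form in (3), with $C=\pi$. So a global operation is invariant iff it is invariant under surjections, which is homomorphism invariance.

Let $E$ be an equivalence relation and $h$ a surjection with kernel $E$. By (2), $x\simeq_Ey$ iff $hx=hy$. Thus $x$ is $E$-invariant iff $hx$ is defined, and $\simeq_E$ relates only $E$-invariant objects. Every object is $\Delta$-invariant. For relations, $R\simeq_ES$ iff $R=S$ and $R$ is a union of products of $E$-classes. Consequently every quantifier is $E$-invariant, and every reflexive $E$-invariant binary relation includes $E$. In particular, $\Delta$ is $E$-invariant only if $E=\Delta$.

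Regard a similarity $\pi$ as a bipartite graph on the disjoint union of $A$ and $B$. Let $C$ be its set of connected components, with the natural surjections $u:A\to C$ and $v:B\to C$. The \emph{hull} of $\pi$ is
\begin{equation}\label{eq:hull}
\hat\pi=\{(a,b)\mid ua=vb\}=\bigcup_{n<\omega}\pi(\pi^{-1}\pi)^n .
\end{equation}
The union is increasing. If $\pi$ is reflexive and symmetric, $\hat\pi$ is the equivalence relation it generates.

\begin{lemma}\label{lem:comp}\
\begin{enumerate}
\item For objects of order at most two, $x\simeq_\pi y\simeq_\rho z$ implies $x\simeq_{\pi\rho}z$.
\item For operations of any order, $p\simeq_\pi p'$ iff $p\simeq_{\hat\pi}p'$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) This is immediate up to order one. For order two it suffices to find, given relations $R\simeq_{\pi\rho}U$, a relation $S$ with $R\simeq_\pi S\simeq_\rho U$. Each tuple $\bar b$ in the middle domain has some $\bar a$ and $\bar c$ with $\bar a\mathrel\pi\bar b\mathrel\rho\bar c$, and for all such choices $\bar a\in R$ iff $\bar c\in U$. This common truth value therefore depends only on $\bar b$, and it defines $S$.

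(2) For relations, $R\simeq_\pi S$ implies by (1) that $R$ and $S$ are related under each $\pi(\pi^{-1}\pi)^n$. As arities are finite, $R\simeq_{\hat\pi}S$. The converse holds because $\pi\subseteq\hat\pi$. Higher orders follow by induction from \eqref{eq:sections}.
\end{proof}

Logical relations are known not to compose in general \cite{HS}. We shall see that (1) fails at order three.

\subsection{The logic $\Lm$ and indiscernibility}

We have symbols of every type, which serve both as constants and as variables. The terms of type $\iota$ are the symbols of type $\iota$. The terms of type $(\bar\tau)$ are the expressions $\lambda\bar y.\phi$, where $\bar y$ are distinct symbols of types $\bar\tau$ and $\phi$ is a formula. Formulas are obtained by applying a symbol to terms of matching types, and by negation, conjunction of any set of formulas, and existential quantification over any set of \emph{individual} symbols. There is no equality symbol and no quantification over higher types. A symbol $P$ also stands for the term $\lambda\bar y.P(\bar y)$, and substitution of terms for symbols is defined as usual, by recursion on types. We often use one letter for a symbol and its value.

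A \emph{structure} $\cA$ is a domain $A$ with an interpretation of a set of symbols, its vocabulary. An operation is \emph{definable} in $\cA$ if it is the value of a term. \emph{Parameters} are always individuals, possibly infinitely many. For a set $q$ of operations on $\Omega$, definability in $\Lm(q)$ means definability in $(\Omega,q)$ without parameters. So $O$ is definable iff some formula $\phi$ satisfies
\[
\bar p\in O\iff(\Omega,q,\bar p)\models\phi\qquad\text{for all }\bar p .
\]
If the free symbols of $\phi$ have order at most two, only individuals are bound in $\phi$. For relations and quantifiers we thus have the usual syntax of generalized quantifiers, and the notion of definability used in \cite{BE}.

We write $\cA\simeq_\pi\cB$ if the two interpretations of each symbol are related by $\simeq_\pi$, and call $\cA$ \emph{$\pi$-invariant} if $\cA\simeq_\pi\cA$. The fundamental lemma of logical relations takes the following form.

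\begin{lemma}\label{lem:sound}
If $\cA\simeq_\pi\cB$, then $\cA$ and $\cB$ satisfy the same formulas, and $t^{\cA}\simeq_\pi t^{\cB}$ for every term $t$ of their vocabulary.
\end{lemma}

\begin{proof}
Use induction on terms and formulas, for all vocabularies at once. The steps for application and abstraction are the two directions of the definition of $\simeq_\pi$. Connectives are trivial. For $\exists$, any family of individuals on one side is $\pi$-related to some family on the other.
\end{proof}

The lemma remains true when invariant global operations are added to the language, since we may expand both structures by them.

Two individuals are \emph{indiscernible} in $\cA$, written $a\sim_{\cA}b$, if they belong to the same subsets of $A$ definable in $\cA$ with parameters. This extends the Leibniz congruence of \cite{CDJ} and the relation $\sim_q$ of \cite{BE}. It always refers to $\Lm$ with nothing added.

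\begin{lemma}\label{lem:ind}\
\begin{enumerate}
\item Every relation definable in $\cA$ with parameters is $\sim_{\cA}$-invariant.
\item If $\cA$ is invariant under an equivalence relation $E$, then $E\subseteq{\sim_{\cA}}$.
\item For each vocabulary $V$ and cardinal $\kappa$ there is a formula $\eps(w,w')$ that defines an equivalence relation in every $V$-structure, and defines $\sim_{\cA}$ in every $V$-structure $\cA$ of size at most $\kappa$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), change one coordinate at a time. For (2), if $a\mathrel Eb$ then $(\cA,a,\bar c)\simeq_E(\cA,b,\bar c)$ for all $\bar c$, and Lemma \ref{lem:sound} applies. For (3), the triples $(\cA,a,b)$ with $A\subseteq\kappa$ and $a\not\sim_{\cA}b$ form a set. For each of them choose a formula $\phi(w,\bar z)$ that separates $a$ from $b$ for some value of $\bar z$. Let $\eps$ be the conjunction of the formulas $\forall\bar z\,(\phi(w,\bar z)\leftrightarrow\phi(w',\bar z))$.
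\end{proof}

We call $\eps$ the \emph{indiscernibility formula} for $V$ and $\kappa$.

\section{The unrestricted correspondence}\label{sec:krasner}

Fix a domain $\Omega$. For a set $q$ of operations, $\Sim(q)$ is the set of similarities on $\Omega$ under which all members of $q$ are invariant. For a set $\Pi$ of similarities, $\Inv(\Pi)$ is the set of operations invariant under all members of $\Pi$. Let $\Inv_2(\Pi)$ consist of those of order at most two, and $\Inv_{\mathrm{rq}}(\Pi)$ of the relations and quantifiers among them.

\begin{defin}
A set $M$ of similarities on $\Omega$ is a \emph{complete monoid} if
\begin{itemize}
\item it contains $\Delta$ and is closed under products and converses,
\item $\pi\in M$ iff $\hat\pi\in M$, for every similarity $\pi$, and
\item the join of any set of equivalence relations in $M$ is in $M$.
\end{itemize}
It is \emph{hereditary} if, with each equivalence relation, it contains all finer ones.
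\end{defin}

Hulls are the block bijections of FitzGerald and Leech \cite{FL}, the elements of the dual symmetric inverse monoid $\mathcal I^*_\Omega$. A complete monoid amounts to an inverse submonoid of $\mathcal I^*_\Omega$ whose idempotents, the equivalence relations, are closed under joins. For finite $\Omega$ this last condition is automatic.

\begin{thm}\label{thm:krasner}
Let $q$ be a set of operations of order at most two on $\Omega$, and $\Pi$ a set of similarities on $\Omega$.
\begin{enumerate}
\item An operation of order at most three belongs to $\Inv(\Sim(q))$ iff it is definable in $\Lm(q)$.
\item $\Sim(\Inv_2(\Pi))$ is the least complete monoid including $\Pi$.
\item $\Sim(\Inv_{\mathrm{rq}}(\Pi))$ is the least hereditary complete monoid including $\Pi$.
\end{enumerate}
\end{thm}

Parts (1) and (3) answer the question of Bonnay and Engstr\"om. To compare with their theorem, let $q$ consist of relations and quantifiers, and let $\sim$ be indiscernibility in $(\Omega,q)$. For a quantifier $Q$, let $Q^\upharpoonright$ be the set of $\sim$-invariant tuples in $Q$, and let $q^\upharpoonright$ result from restricting the quantifiers of $q$ in this way. By Lemma \ref{lem:ind}, $\sim$ is definable from the relations in $q$ alone. For a similarity preserving those relations, the weakened invariance of $Q$ used in \cite{BE} is therefore ordinary invariance of $Q^\upharpoonright$. Their definability result thus follows by applying (1) to $q^\upharpoonright$ and $Q^\upharpoonright$. Their full monoids are the hereditary complete monoids that are also closed under subsimilarities.

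\subsection{Describing a structure up to similarity}

The obstacle met in \cite{BE} is that an argument $R$ of a quantifier need not be definable in $(\Omega,q)$, even with parameters. We avoid it by taking indiscernibility in the expanded structure $(\Omega,q,R)$, so that the equivalence relation varies with $R$. The next proposition then replaces Krasner's description of a structure up to isomorphism. For first-order structures it is close to the theorem of \cite{CDJ} that two structures are similar iff their Leibniz quotients are isomorphic.

\begin{prop}\label{prop:scott}
If all symbols of $\cA$ have order at most two, there is a formula $\theta_{\cA}$ such that, for all $\cB$ of the same vocabulary, $\cB\models\theta_{\cA}$ iff $\cA\simeq_\pi\cB$ for some $\pi$.
\end{prop}

\begin{proof}
Write $\sim$ for $\sim_{\cA}$, and let $\eps$ be the indiscernibility formula for this vocabulary and $|A|$. Take new individual symbols $z_a$, $a\in A$. For a $\sim$-invariant $R\subseteq A^k$ put
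\[
\delta_R(\bar y)=\bigvee_{\bar a\in R}\ \bigwedge_{1\le i\le k}\eps(y_i,z_{a_i}),
\qquad r_R=\lambda\bar y.\delta_R(\bar y).
\]
When $z_a$ is assigned the value $a$, the term $r_R$ denotes $R$. So if $P$ is an operation symbol and $\bar R$ a tuple of $\sim$-invariant relations, $P^{\cA}[\bar R]$ is definable with parameters, and hence is $\sim$-invariant. (If $P$ has order one, $\bar R$ is the empty tuple.) Let $\theta_{\cA}$ say that there are $(z_a)_{a\in A}$ satisfying all of the following:
\begin{enumerate}
\item[(a)] $\forall y\bigvee_{a\in A}\eps(y,z_a)$;
\item[(b)] $\eps(z_a,z_{a'})$ for $a\sim a'$, and $\neg\eps(z_a,z_{a'})$ for $a\not\sim a'$;
\item[(c)] $\eps(c,z_{c^{\cA}})$ for each individual symbol $c$ of $\cA$;
\item[(d)] $\forall\bar y\,\bigl(P(r_{R_1},\dots,r_{R_n},\bar y)\leftrightarrow\delta_{P^{\cA}[\bar R]}(\bar y)\bigr)$ for all $P$ and $\bar R$ as above, with the individual arguments written last.
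\end{enumerate}
Then $\cA\models\theta_{\cA}$, and Lemma \ref{lem:sound} gives one direction.

Suppose that $\cB\models\theta_{\cA}$, and assign witnesses $b_a$ to the $z_a$. Put $a\mathrel\pi b$ iff $\cB\models\eps(b,b_a)$. Since $\eps$ defines an equivalence relation in $\cB$, (a) makes $\pi$ a similarity. By (b), if $a\mathrel\pi b$, then $a'\mathrel\pi b$ iff $a'\sim a$. It follows that $R\simeq_\pi r_R^{\cB}$ for every $\sim$-invariant $R$.

These are the only pairs of relations related by $\pi$. Indeed, let $R\simeq_\pi S$. Tuples that are entrywise indiscernible have a common $\pi$-image, so $R$ is $\sim$-invariant. As $\pi$ is onto, $R$ determines $S$, so $S=r_R^{\cB}$.

Now let $\bar R\simeq_\pi\bar S$. By what we have just shown and (d),
\[
P^{\cA}[\bar R]\simeq_\pi r^{\cB}_{P^{\cA}[\bar R]}=P^{\cB}[\bar S].
\]
Thus $P^{\cA}\simeq_\pi P^{\cB}$ by \eqref{eq:sections}. Finally, (c) gives $c^{\cA}\mathrel\pi c^{\cB}$.
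\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:krasner}(1)]
Definable operations are invariant by Lemma \ref{lem:sound}. If $O\in\Inv(\Sim(q))$ has order at most three, its arguments have order at most two, so we may form $\bigvee_{\bar p\in O}\theta_{(\Omega,q,\bar p)}$. This formula holds of $\bar p'$ iff $\bar p\simeq_\pi\bar p'$ for some $\bar p\in O$ and some $\pi\in\Sim(q)$, that is, iff $\bar p'\in O$.
\end{proof}

\subsection{Closed monoids of similarities}

\begin{lemma}\label{lem:monoid}
If the members of $q$ have order at most two, $\Sim(q)$ is a complete monoid. If they are relations and quantifiers, it is hereditary.
\end{lemma}

\begin{proof}
Clearly $\Sim(q)$ contains $\Delta$ and is closed under converses. Products and hulls are covered by Lemma \ref{lem:comp}. Let $E$ be the join of equivalence relations $E_i\in\Sim(q)$. A relation is $E$-invariant iff it is $E_i$-invariant for all $i$. So if $P\in q$ and $\bar R$ is $E$-invariant, $P[\bar R]$ is $E$-invariant too. By \eqref{eq:sections}, $E\in\Sim(q)$. For the last claim, an $E$-invariant relation is invariant under all finer equivalence relations, and a quantifier is invariant under all equivalence relations.
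\end{proof}

\begin{prop}\label{prop:closed}
If $M$ is a complete monoid, then $\Sim(\Inv_2(M))=M$. If $M$ is also hereditary, then $\Sim(\Inv_{\mathrm{rq}}(M))=M$.
\end{prop}

\begin{proof}
Let $\pi$ belong to the left-hand side of the equation in question. We must show that $\pi\in M$. We may assume that $\pi=\hat\pi$. Let $u,v:\Omega\to C$ be as in \eqref{eq:hull}, with kernels $E$ and $E'$.

We first use the rigidity of well-orderings, as is done for groups in \cite{BE}. Well-order $C$ by $\le$, and let $W$ and $W'$ be the preimages of $\le$ under $u$ and $v$. The quantifier
\[
Q=\{S\mid W\simeq_\mu S\text{ for some }\mu\in M\}
\]
is invariant under $M$, by Lemma \ref{lem:comp}(1). Since $W\in Q$ and $W\simeq_\pi W'$, there is $\mu\in M$ with $W\simeq_\mu W'$. The relation $\{(ua,vb)\mid a\mathrel\mu b\}$ is then an automorphism of $(C,\le)$, hence the identity. So $\mu\subseteq\pi$, and since $\mu$ is onto, $\pi=E\mu$. It remains to prove that $E\in M$.

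For a binary relation $R$, let $P[R]$ be the largest equivalence relation in $M$ under which $R$ is invariant. It exists by closure under joins. We claim that $P\in\Inv_2(M)$. Let $\mu\in M$ and $R\simeq_\mu S$. The similarity $\nu=\mu^{-1}P[R]\,\mu$ is a reflexive and symmetric member of $M$, and $S\simeq_\nu S$. So $\hat\nu$ is an equivalence relation in $M$ under which $S$ is invariant, whence $\mu^{-1}P[R]\,\mu\subseteq P[S]$. Symmetrically, $\mu P[S]\,\mu^{-1}\subseteq P[R]$. These two inclusions say that $P[R]\simeq_\mu P[S]$, proving the claim.

If $\pi\in\Sim(\Inv_2(M))$, then $E\simeq_\pi E'$ gives $P[E]\simeq_\pi P[E']$. So $P[E]$ is $E$-invariant, and $E\subseteq P[E]$. Also $E$ is $P[E]$-invariant, so $P[E]\subseteq E$. Thus $E=P[E]\in M$.

If $M$ is hereditary and $\pi\in\Sim(\Inv_{\mathrm{rq}}(M))$, then $\pi$ preserves the relation $P[\emptyset]$, which is invariant under $M$ by the claim. So $E\subseteq P[\emptyset]\in M$, and again $E\in M$.
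\end{proof}

Parts (2) and (3) of Theorem \ref{thm:krasner} follow. By Lemma \ref{lem:monoid}, the closure of $\Pi$ is a monoid of the required kind. By Proposition \ref{prop:closed} and monotonicity, it is included in every such monoid that includes $\Pi$.

\section{Invariance beyond order three}\label{sec:higher}

\subsection{Null operations}

Call $\cB$ an \emph{image} of $\cA$ if $\cA\simeq_h\cB$ for a surjection $h$. Call it an \emph{iterated image} if it is reached from $\cA$ in finitely many such steps, possibly none. We use the same words for single operations. Up to order two, an iterated image is just an image. From order three on it need not be, and this is the source of new invariants.

\begin{defin}
An operation is \emph{null} if the empty operation is among its iterated images. Let $\gamma$ be the type $((\iota,\iota),\iota,\iota)$ of maps from binary relations to binary relations. For a domain $A$, let $\N_A$ be the set of null operations of type $(\gamma,\iota,\iota)$ over $A$.
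\end{defin}

Thus $\N$ is a global operation of order four. By the next lemma, it is the least invariant global operation of its type that holds of $\emptyset$.

\begin{lemma}\label{lem:null}
At any type, if $p$ is null and $p\simeq_\pi p'$, then $p'$ is null.
\end{lemma}

\begin{proof}
We use induction on the number $n$ of steps leading from $p$ to $\emptyset$. By Lemmas \ref{lem:comp}(2) and \ref{lem:maps}(2), $p$ and $p'$ have a common image $r$, and it suffices to show that $r$ is null. If $n=0$, then $r=\emptyset$. Otherwise let $p_1$ be the result of the first step. Both $p_1$ and $r$ are images of $p$, so by Lemma \ref{lem:maps}(3) some similarity relates them. Apply the induction hypothesis to $p_1$.
\end{proof}

\begin{thm}\label{thm:main}
Let $q$ be a set of operations of order at most two on $\Omega$.
\begin{enumerate}
\item An operation of any type belongs to $\Inv(\Sim(q))$ iff it is definable in $\Lm(q,\N)$.
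\item A global operation of any type is invariant iff, for each cardinal $\kappa$, a single formula of $\Lm(\N)$ defines it on all domains of size at most $\kappa$.
\item In \textup{(1)} and \textup{(2)}, $\N$ can be omitted if the operation has order at most three, or if $\Omega$, respectively $\kappa$, is finite.
\item If $\Omega$ is infinite, $\N_\Omega$ is not definable in $\Lm$.
\end{enumerate}
\end{thm}

The proof of Proposition \ref{prop:scott} depended on having names for all invariant arguments. In higher types such names are lacking. We shall show that one auxiliary object of type $\gamma$ supplies them at all types. Abstracting over that object reduces questions about the images of an arbitrary structure to questions about a single operation of order three, and these $\N$ can answer.

\subsection{Recovering equality}

We begin with the descriptions that are available when equality is present. The method is that of Krasner and McGee. From now on $F$ is a new binary relation symbol, and $\phi(G)$ is the result of reading $F$ as $G$ in $\phi$.

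\begin{lemma}\label{lem:describe}\
\begin{enumerate}
\item For each operation $x$ over $A$ there is a formula $\psi_x(F,\bar y)$, with parameters from $A$ and no further free symbols, such that $\psi_x(\Delta,\bar y)$ holds iff $\bar y\in x$.
\item For each structure $\cA$ there is a formula $\sigma_{\cA}(F)$ such that $\cB\models\sigma_{\cA}(\Delta)$ iff $\cB\cong\cA$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $z_a$ denote $a$, and let $F$ denote $\Delta$. By recursion on types we define a term $t_x$ denoting $x$ and a formula $\chi_x(y)$ true of $x$ alone. For individuals, take $t_a=z_a$ and $\chi_a(y)=F(y,z_a)$. For operations, take $t_x=\lambda\bar y.\psi_x$, where
\[
\psi_x=\bigvee_{\bar s\in x}\bigwedge_i\chi_{s_i}(y_i),
\qquad
\chi_x(y)=\bigwedge_{\bar s\in x}y(t_{\bar s})\wedge\bigwedge_{\bar s\notin x}\neg y(t_{\bar s}).
\]
This proves (1). For (2), let $P$ range over the symbols of $\cA$ and take
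\[
\exists(z_a)_{a\in A}\Bigl(\bigwedge_{a\ne a'}\neg F(z_a,z_{a'})\wedge\forall w\bigvee_aF(w,z_a)\wedge\bigwedge_P\chi_{P^{\cA}}(P)\Bigr).\qedhere
\]
\end{proof}

For an equivalence relation $E$, define $T_E$ of type $\gamma$ by
\[
T_E[R]=\begin{cases}E&\text{if $R$ is $E$-invariant,}\\ \Delta&\text{otherwise.}\end{cases}
\]
This operation is $E$-invariant, yet it yields equality when given a binary relation that is not. The key fact is that it does the same when given an object of any type.

\begin{lemma}\label{lem:key}
Let $\cA$ be any structure and $E$ an equivalence relation on $A$. Indiscernibility in $(\cA,T_E)$ is $E$ if $\cA$ is $E$-invariant, and $\Delta$ otherwise.
\end{lemma}

\begin{proof}
Since $E=T_E[\emptyset]$ is definable, the first case follows from Lemma \ref{lem:ind}(1) and (2). For the second, let $p$ be an operation that is not $E$-invariant. We show, by induction on the order of $p$, that $\Delta$ is definable with parameters in $(A,p,T_E)$. It is enough to define a set $X\subseteq A$ that is not $E$-invariant, for then $T_E[X\times A]=\Delta$. Note that $E\ne\Delta$, and fix $a\ne b$ with $a\mathrel Eb$.

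Let $\bar y$ be a tuple of symbols of orders less than that of $p$. Let $\eps_{\bar y}$ be the indiscernibility formula for $\{T,\bar y\}$ and $|A|$, where $T$ denotes $T_E$. By the first case and the induction hypothesis,
\begin{equation}\label{eq:switch}
\eps_{\bar y}\text{ defines $E$ if the value of $\bar y$ is $E$-invariant, and $\Delta$ otherwise.}
\end{equation}
In particular, $\eps_{\bar y}(a,b)$ says that $\bar y$ is $E$-invariant.

We first check that every $E$-invariant operation $x$ of order less than that of $p$ is definable with parameters in $(A,T_E)$. Let $h:A\to A/E$ be the quotient map. Replace the parameters of $\psi_{hx}$ by representatives in $A$, and consider the formula
\[
\xi_x(\bar y)=\bigl(\eps_{\bar y}(a,b)\wedge\psi_{hx}(\eps_{\bar y},\bar y)\bigr)\vee\bigl(\neg\eps_{\bar y}(a,b)\wedge\psi_x(\eps_{\bar y},\bar y)\bigr).
\]
If $\bar y$ is not $E$-invariant, this reduces by \eqref{eq:switch} to $\psi_x(\Delta,\bar y)$, which says that $\bar y\in x$. If $\bar y$ is $E$-invariant, it reduces to $\psi_{hx}(E,\bar y)$. Since $hE=\Delta$, Lemma \ref{lem:sound} shows that this holds iff $h\bar y\in hx$, that is, iff $\bar y\in x$. So $\xi_x$ defines $x$.

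Now choose tuples related by $\simeq_E$ of which exactly one lies in $p$. All their entries are $E$-invariant. Changing one entry at a time, we may assume that they differ in just one place, where they have entries $x\simeq_Ex'$. Fill the other places of $p$ with parameters or defining terms, and write $p(\,\cdot\,)$ for the result. Then $p(x)$ and $p(x')$ have different truth values.

If $x$ and $x'$ are individuals, take $X=\{c\mid p(c)\}$. Otherwise consider the term
\[
s(w)=\lambda\bar y.\Bigl(\bigl(\eps_{\bar y}(a,w)\wedge\xi_x(\bar y)\bigr)\vee\bigl(\neg\eps_{\bar y}(a,w)\wedge\xi_{x'}(\bar y)\bigr)\Bigr).
\]
Clearly $s(a)=x$. The operation $s(b)$ agrees with $x$ on $E$-invariant tuples and with $x'$ on all others. But $x$ and $x'$ agree on $E$-invariant tuples, because $x\simeq_Ex'$. Hence $s(b)=x'$, and $X=\{c\mid p(s(c))\}$ separates $a$ from $b$.
\end{proof}

On a finite domain the auxiliary object can be eliminated.

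\begin{lemma}\label{lem:finite}
If $A$ is finite and $\cA$ is invariant under no equivalence relation other than $\Delta$, then $\sim_{\cA}$ is $\Delta$.
\end{lemma}

\begin{proof}
We show that indiscernibility in $(\cA,E)$ is $\Delta$ for every equivalence relation $E$, by induction along inclusion. The lemma is the case of the definable relation $E=A^2$. The case $E=\Delta$ is clear, so let $E\ne\Delta$. For a binary relation $R$, let $E_R$ be the equivalence relation defined by
\[
E(w,w')\wedge\forall z\bigl((R(w,z)\leftrightarrow R(w',z))\wedge(R(z,w)\leftrightarrow R(z,w'))\bigr).
\]
Then $R$ is $E$-invariant iff $E\subseteq E_R$, a condition expressed by a formula. If it fails, $E_R$ is strictly finer than $E$. By induction, the indiscernibility formula for $(\cA,E)$, with $E_R$ substituted for $E$, then defines $\Delta$. So $T_E$ is definable in $(\cA,E)$, by cases. Since $\cA$ is not $E$-invariant, Lemma \ref{lem:key} completes the step.
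\end{proof}

\subsection{Describing a structure up to iterated images}

Fix a cardinal $\kappa$. In the next two results all structures have size at most $\kappa$. Call a formula $\phi(F)$ of $\Lm(\N)$ \emph{persistent} if, in every such structure, $\phi(\Delta)$ implies $\phi(G)$ for all equivalence relations $G$.

\begin{lemma}\label{lem:diamond}
Let $V$ be a vocabulary and $\phi(F)$ a persistent formula over $V\cup\{F\}$. There is a formula $\Diamond\phi$ of $\Lm(\N)$ that holds in a $V$-structure iff some iterated image of that structure satisfies $\phi(\Delta)$.
\end{lemma}

\begin{proof}
Let $T$ be a new symbol of type $\gamma$, and $\eps$ the indiscernibility formula for $V\cup\{T\}$ and $\kappa$. Put
\[
d=\lambda T,w,w'.\bigl(\eps(w,w')\wedge\neg\phi(\eps)\bigr),\qquad\Diamond\phi=\N(d).
\]
By Lemmas \ref{lem:sound} and \ref{lem:null}, a surjection that maps $\cA$ to $\cB$ maps $d^{\cA}$ to $d^{\cB}$. If $\cB\models\phi(\Delta)$, then $d^{\cB}=\emptyset$ by persistence. So $d^{\cA}$ is null whenever such a $\cB$ is an iterated image of $\cA$.

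Conversely, suppose that no iterated image of $\cA$ satisfies $\phi(\Delta)$, and let $\cB$ be any one of them. By Lemma \ref{lem:key},
\[
d^{\cB}[T_E]=\begin{cases}E&\text{if $\cB$ is $E$-invariant,}\\ \Delta&\text{otherwise.}\end{cases}
\]
In particular $d^{\cB}\ne\emptyset$. Let $h$ be a surjection with kernel $E$ such that $hd^{\cB}$ is defined. Both $d^{\cB}$ and $T_E$ are $E$-invariant, hence so is $d^{\cB}[T_E]$. If $\cB$ were not $E$-invariant, we would have $E\ne\Delta$ with $\Delta$ being $E$-invariant, which is impossible. So $h$ maps $\cB$ to a structure $\cC$, and $hd^{\cB}=d^{\cC}$.

By induction on the number of steps, every iterated image of $d^{\cA}$ is $d^{\cB}$ for an iterated image $\cB$ of $\cA$, and so is nonempty. Thus $d^{\cA}$ is not null.
\end{proof}

\begin{prop}\label{prop:char}
For every structure $\cA$ there is a formula $\Theta_{\cA}$ of $\Lm(\N)$ that is true in $\cA$, and each of whose models has an iterated image in common with $\cA$. If $\kappa$ is finite, it can be chosen without $\N$.
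\end{prop}

\begin{proof}
Let $V$ be the vocabulary of $\cA$. Suppose first that $\kappa$ is finite, and let $\eps$ be the indiscernibility formula for $V$ and $\kappa$. For each $\cB$, let $\cB^*$ be an iterated image of least size. It satisfies the hypothesis of Lemma \ref{lem:finite}, so $\eps$ defines $\Delta$ in it. Put $\Theta_{\cA}=\sigma_{\cA^*}(\eps)$. Then $\cB\models\Theta_{\cA}$ iff $\cB^*\models\Theta_{\cA}$ iff $\cB^*\cong\cA^*$, as required.

Now let $\kappa$ be infinite. We use Lemma \ref{lem:diamond} twice. Let $G$ be another new binary relation symbol. The formula saying $G\subseteq F$ is persistent. Apply the lemma to it, with vocabulary $V\cup\{G\}$, and add a conjunct saying that $G$ is reflexive. By Lemma \ref{lem:sound}, $G$ is reflexive iff its images are. So the resulting formula $\mathrm{con}(G)$ satisfies
\begin{equation}\label{eq:con}
\cB\models\mathrm{con}(G)\quad\text{iff}\quad(\cB,G)\text{ has an iterated image of the form }(\cC,\Delta).
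\end{equation}

Let $\sigma$ be the disjunction of the formulas $\sigma_{\cC}$, where $\cC$ runs through the iterated images of $\cA$ up to isomorphism. Put
\begin{align*}
g&=\lambda w,w'.\bigvee_{\alpha<\kappa}\bigl(F(w,z_\alpha)\wedge F(w',z'_\alpha)\bigr),\\
\phi(F)&=\forall(z_\alpha,z'_\alpha)_{\alpha<\kappa}\ \bigl(\mathrm{con}(g)\to\sigma(g)\bigr).
\end{align*}
If $F$ is an equivalence relation, every value of $g$ is a nonempty binary relation. If $F=\Delta$, every nonempty binary relation is a value of $g$, since $\kappa$ is infinite and bounds the size of the domain. Hence $\phi$ is persistent. Let $\Theta_{\cA}=\Diamond\phi$, formed with vocabulary $V$.

Suppose that $\cA\models\mathrm{con}(G)$, and let $(\cC,\Delta)$ be as in \eqref{eq:con}. Then $\cC\models\sigma(\Delta)$, so $\cA\models\sigma(G)$ by Lemma \ref{lem:sound}. This shows that $\cA\models\phi(\Delta)$, and so $\cA\models\Theta_{\cA}$.

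If $\cB\models\Theta_{\cA}$, some iterated image $\cC$ of $\cB$ satisfies $\phi(\Delta)$. Choose the $z_\alpha,z'_\alpha$ so that $g$ denotes $\Delta$ in $\cC$. Since $\mathrm{con}(\Delta)$ always holds, $\cC\models\sigma(\Delta)$. So $\cC$ is also an iterated image of $\cA$.
\end{proof}

To use this on a fixed domain, we must pull chains of images back to $\Omega$.

\begin{lemma}\label{lem:transfer}
Let the members of $q$ have order at most two, and let $O\in\Inv(\Sim(q))$. If $(\Omega,q,\bar p)$ and $(\Omega,q,\bar p')$ have a common iterated image, then $\bar p\in O$ iff $\bar p'\in O$.
\end{lemma}

\begin{proof}
Let $(A_i,q_i,\bar p_i)$, $i\le n$, be a chain from $(\Omega,q,\bar p)$ to the common iterated image, with surjections $h_i:A_i\to A_{i+1}$. Let $u_i:\Omega\to A_i$ be the composite maps. Lemma \ref{lem:comp}(1) gives $u_iq=q_i$, so the kernel of $u_i$ is in $\Sim(q)$.

Call a tuple $\bar r$ over $\Omega$ an \emph{$i$-lift} if $u_i\bar r=\bar p_i$. Any two $i$-lifts are related by the kernel of $u_i$, so $O$ contains all of them or none. Since $h_i=\{(u_ia,u_{i+1}a)\mid a\in\Omega\}$, Lemma \ref{lem:maps}(3) provides a tuple that is both an $i$-lift and an $(i+1)$-lift. As $\bar p$ is a $0$-lift, there is an $n$-lift $\bar r$ such that $\bar p\in O$ iff $\bar r\in O$.

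The other chain likewise gives $v:\Omega\to A_n$ and $\bar r'$ with $vq=q_n$ and $v\bar r'=\bar p_n$, such that $\bar p'\in O$ iff $\bar r'\in O$. By Lemma \ref{lem:maps}(2), the similarity $\{(a,b)\mid u_na=vb\}$ is in $\Sim(q)$ and relates $\bar r$ to $\bar r'$. So $\bar r\in O$ iff $\bar r'\in O$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(1)--(3)]
Definable operations are invariant by Lemmas \ref{lem:sound} and \ref{lem:null}. For the converse in (1), take $\kappa=|\Omega|$. By Proposition \ref{prop:char} and Lemma \ref{lem:transfer}, any $O\in\Inv(\Sim(q))$ is defined by
\[
\bigvee_{\bar p\in O}\Theta_{(\Omega,q,\bar p)} .
\]
In (2), membership in an invariant global operation $O$ is unchanged by passing to an image, and in particular to an isomorphic copy. So on domains of size at most $\kappa$ it is defined by the disjunction of the $\Theta_{(A,\bar p)}$ with $A\subseteq\kappa$ and $\bar p\in O_A$. For (3), these formulas do not involve $\N$ when $\kappa$ is finite. When $O$ has order at most three, use the formulas $\theta$ of Proposition \ref{prop:scott} in place of $\Theta$.
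\end{proof}

\subsection{Optimality}

\begin{proof}[Proof of Theorem \ref{thm:main}(4)]
Consider operations $T$ of type $((\iota),\iota,\iota)$, which map sets to binary relations, and let
\[
D=\{T\mid T[X]=\Delta\text{ for some }X\subseteq\Omega\}.
\]
Given an equivalence relation $E\ne\Delta$, let $T[X]$ be $\emptyset$ if $X$ is $E$-invariant and $\Delta$ otherwise. Then $T\simeq_E\emptyset$, while $T\in D$ and $\emptyset\notin D$. So $D$ is not $E$-invariant. Hence all iterated images of $D$ are isomorphic copies of it, and $D$ is not null.

We claim that no formula of $\Lm$ with a single free symbol $P$ distinguishes $P=D$ from $P=\emptyset$. In a subformula of such a formula, the free symbols other than $P$ are individual symbols and finitely many symbols $X_1,\dots,X_n$ of type $(\iota)$. We show by induction that, under every assignment to these, the subformula has the same truth value on both readings of $P$.

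The only case needing an argument is $P(\lambda X,w,w'.\psi)$. Fix also a value for $X$, and let $E$ be the equivalence relation of belonging to the same sets among $X_1,\dots,X_n,X$. It has finitely many classes, so $E\ne\Delta$. By the induction hypothesis, the relation $\lambda w,w'.\psi$ may be evaluated with $P=\emptyset$. All its free symbols then have $E$-invariant values. By Lemma \ref{lem:sound} it is $E$-invariant, and so it is not $\Delta$. As $X$ was arbitrary, $P(\lambda X,w,w'.\psi)$ is false on both readings. This proves the claim.

The set of null operations of the type of $D$ is therefore not definable in $\Lm$. It is invariant by Lemma \ref{lem:null}, so by part (1) it is definable from $\N_\Omega$. Hence $\N_\Omega$ is not definable in $\Lm$.
\end{proof}

So order three cannot be replaced by order four in Theorem \ref{thm:krasner}(1), even for $q=\emptyset$. Nor can any family of invariant operations of order at most three take the place of $\N$, since these are all definable. Finally, the bound on the order of $q$ is optimal in both theorems, whatever invariant operations one adds to the logic.

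\begin{prop}\label{prop:sharp}
If $|\Omega|\ge3$, there are an operation $D$ of order three and a binary relation in $\Inv(\Sim(\{D\}))$ that is not definable from $D$ together with all the operations invariant under every similarity on $\Omega$.
\end{prop}

\begin{proof}
In this proof $E$, $G$ and $H$ are equivalence relations. First, $T_G$ is $H$-invariant only if $H\in\{\Delta,G\}$. Indeed, $T_G[\emptyset]=G$ must be $H$-invariant, so $H\subseteq G$. If $H\ne G$, then $T_G[H]=\Delta$ must be $H$-invariant, so $H=\Delta$.

Fix $E$ with exactly two classes, and let
\[
D=\{T_G\mid G\notin\{\Delta,E\}\}.
\]
No member of $D$ is $E$-invariant, so $D\simeq_E\emptyset$, and $D$ is $E$-invariant. If $G\notin\{\Delta,E\}$, then $\simeq_G$ relates $T_G\in D$ to the constant map with value $G$, and no constant map is in $D$. So the equivalence relations preserving $D$ are exactly $\Delta$ and $E$.

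Let $D\simeq_\pi D$, and take $u,v$ as in \eqref{eq:hull}. Since $uD=vD$, both kernels belong to $\{\Delta,E\}$. They have the same number of classes, so they coincide. If both are $E$, then $uE=\Delta=vE$, so $E\simeq_\pi E$. If both are $\Delta$, then $\pi$ is a permutation fixing $D$. It therefore fixes $E$, the only equivalence relation besides $\Delta$ that preserves $D$. Thus $E\in\Inv(\Sim(\{D\}))$.

Suppose that a formula defines $E$ from $D$ and operations invariant under all similarities. Let $R$ be the relation it defines when $D$ is replaced by $\emptyset$. Since $D\simeq_E\emptyset$, Lemma \ref{lem:sound} gives $E\simeq_ER$, so $R=E$. The same lemma shows that $R$ is $\Omega^2$-invariant, hence empty or full. This is a contradiction.
\end{proof}

The same construction shows that Lemma \ref{lem:comp}(1) fails at order three. If $E$ and $E'$ are distinct equivalence relations with two classes, then $\{T_G\mid G\notin\{\Delta,E,E'\}\}$ is invariant under both. It is not invariant under their product, whose hull is $\Omega^2$.

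\section{Concluding remarks}\label{sec:final}

\subsection{Homomorphism invariance and logicality}

The claim that homomorphism invariance coincides with definability in $\Lm$ is correct for quantifiers, and indeed up to order three. As in McGee's theorem, the defining formula must be allowed to depend on a bound for the size of the domain. For example, being an equivalence relation whose number of classes is a successor cardinal is an invariant property, whereas any one sentence of $\Lii$ has the same truth value in all sufficiently large structures $(A,\Delta)$.

At order four the analogy with permutations ends. McGee's argument for Tarski's criterion was that every invariant operation is built from equality, connectives and quantifiers over individuals. Theorem \ref{thm:main}(4) shows that the corresponding statement for similarities is false: the stricter criterion admits operations that cannot be built from that list once equality is removed. The discrepancy arises only on infinite domains, and $\N$ accounts for all of it. Since $\N$ is itself specified in terms of surjections, its claim to be logical rests on the criterion and gives it no independent support.

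\subsection{Further questions}

Up to currying, our types are the functional types in which every function, at every level, ultimately returns a truth value. Feferman's hierarchy also has functions that return individuals, and operations involving these are not covered here. For them a similarity cannot be replaced by its hull, and we do not know whether finitely many operations generate the invariants. It would also be of interest to describe the sets $\Sim(q)$ when $q$ has order three or more. As we have seen, they need not be monoids.

\end{document}
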